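# A short proof of the $O(4^d d\log d)$ bound for convex holes in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh, Chao and Holzman proved that there are arbitrarily large point sets in general position in $\mathbb R^d$ whose holes all have size $O(4^dd\log d)$. We give a short, self-contained proof. It uses one induction on the dimension, the Chinese remainder theorem and a union bound, and it assumes no result on nets or almost nets.

## 1. Introduction

Let $X\subset\mathbb R^d$ be a finite set in general position. An *$\ell$-hole* in $X$ is a set of $\ell$ points of $X$ that are the vertices of a convex polytope with no point of $X$ in its interior. Let $h(d)$ be the largest $\ell$ such that every sufficiently large such $X$ has an $\ell$-hole.

**Known results.** Horton [7], Nicolás [8] and Gerken [6] together showed that $h(2)=6$. Valtr [10] proved $2d+1\le h(d)\le d^{d+o(d)}$. Bukh, Chao and Holzman [3] proved

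$$h(d)<2^{7d}\quad(d\ge3)\qquad\text{and}\qquad h(d)=O(4^dd\log d).$$

Their first bound uses the $(t,s)$-sequences that Xing and Niederreiter [12] built from global function fields. Their second uses the almost nets constructed in a separate paper of Bukh and Chao [1]. I know of no better asymptotic bound and no other proof. We prove both bounds at once.

**Theorem.** *Let $d\ge3$ and $t=\lceil\log_2(d+1)\rceil$. There are arbitrarily large finite sets in general position in $\mathbb R^d$ with no hole of size $12\,dt\,4^d$ or more.*

Thus $h(d)<12\,dt\,4^d=O(4^dd\log d)$. Since $12dt\le12d^2<32^d$, we also get $h(d)<2^{7d}$ for all $d\ge3$.

**What is new.** The order of the bound is that of [3]. The contribution is the proof, which is simpler in both of its halves.

1. *The geometry becomes a comparison of two boxes of equal depth* (Lemma 1). One box holds many of the given points, and the other lies inside their convex hull. This holds for arbitrary labellings and treats all coordinates alike. It replaces the two limiting lemmas of [3], the notion of a $q$-good set, the theorem that good sets have no large holes, and the proof that almost nets are good, with its case analysis in the first coordinate.

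2. *The point set is cut out by a single congruence condition* (Lemma 2). We keep the polynomials whose residue modulo $x^{2d}$ lies in a random set. Reduction is a ring homomorphism, so the events in the union bound can be counted from one exact formula. This replaces the construction of [1], the theorem of [12], and the step in [3] that alters digits to make coordinates distinct.

**Ideas taken from earlier work.** Heights at widely separated scales are due to Horton and Valtr [7, 10]; see also Conlon and Lim [4]. Passing to a majority class and then choosing the inward-facing prefix comes from [3]. Labelling polynomials by their Taylor expansions is the construction of Faure and Niederreiter [5, 9]. Sampling from a Chinese-remainder point set, with a union bound over boundedly many types of boxes, is the strategy of Bukh and Chao [1, 2]. Wengiel [11] uses a related reduction to a finite group, over number fields, for the dispersion problem.

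## 2. Two lemmas and the deduction of the theorem

A *$d$-labelled set* is a finite set $Y$ with injective maps $w_1,\dots,w_d\colon Y\to\{0,1\}^N$, for some word length $N$. A *box* is specified by binary words $\sigma_1,\dots,\sigma_d$ of length at most $N$, called its *prefixes*. It consists of all $y\in Y$ such that $w_i(y)$ begins with $\sigma_i$ for every $i$. Its *depth* is the total length $|\sigma_1|+\dots+|\sigma_d|$.

**Lemma 1.** *For every $d\ge0$ and every $d$-labelled set $Y$ there is a map $P\colon Y\to\mathbb R^d$ with the following property. For each $U\subseteq Y$ with $|U|\ge4^d$ there are boxes $A$ and $B$ of equal depth such that*

$$P(A)\subseteq\operatorname{int}\operatorname{conv}P(U)\qquad\text{and}\qquad|B\cap U|\ge|U|/4^d.$$

The box $A$ could be empty. The second lemma provides a set $Y$ in which this does not happen when $B$ is large.

**Lemma 2.** *Let $d$ and $t$ be as in the theorem. For arbitrarily large $n$ there is a $d$-labelled set $Y$, with word length $N\ge n$, in which every box of depth $n$ is nonempty and has fewer than $12dt$ elements.*

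**Proof of the theorem.** Take $Y$ from Lemma 2 and $P$ from Lemma 1. Every word of length $n$ begins some $w_1(y)$, so $|Y|\ge2^n$.

Let $U\subseteq Y$ have at least $12\,dt\,4^d$ elements, and let $A$ and $B$ be its two boxes. Then $|B|\ge12dt$, so $B$ is not contained in a box of depth $n$. Hence the common depth of $A$ and $B$ is less than $n$. So $A$ contains a box of depth $n$ and is nonempty. Therefore $\operatorname{int}\operatorname{conv}P(U)$ contains a point of $P(Y)$.

These finitely many interior containments survive any sufficiently small perturbation of the points $P(y)$. Perturb the points so that they are distinct and in general position. ∎

## 3. Proof of Lemma 1

We use induction on $d$. For $d=0$ take $A=B=Y$; the space $\mathbb R^0$ is a single point and is its own interior. Now let $d\ge1$, and let $Q\colon Y\to\mathbb R^{d-1}$ be the map given by induction for $w_1,\dots,w_{d-1}$.

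**The new coordinate.** There is $\lambda\in(0,1)$ such that, for all $y,u\in Y$ and $W\subseteq Y$,

$$Q(y)\in\operatorname{int}\operatorname{conv}Q(W)\quad\Longrightarrow\quad Q(y)\in\lambda Q(u)+(1-\lambda)\operatorname{conv}Q(W).\tag{1}$$

Indeed, $(Q(y)-\lambda Q(u))/(1-\lambda)$ tends to $Q(y)$ as $\lambda\to0$, and there are only finitely many triples $(y,u,W)$.

Call $w_d(y)$ the *word* of $y$, and write $y_k$ for its $k$th bit. Put $\varepsilon=\lambda/4$ and

$$H(y)=\sum_{k=1}^N y_k\varepsilon^k,\qquad P(y)=(Q(y),H(y)).$$

Suppose that the words of $u$ and $v$ first differ in position $k$, and that $u_k=1$. Since $\varepsilon<1/4$, summing a geometric series gives

$$\tfrac12\varepsilon^k<H(u)-H(v)<2\varepsilon^k.\tag{2}$$

**The boxes.** Let $|U|\ge4^d$. We split $U$ twice.

Let $j$ be the first position in which the words of $U$ do not all agree. Split $U$ according to bit $j$, and let $U'$ be a part with $|U'|\ge|U|/2\ge2$. Complementing all bits of $w_d$ merely reflects $P(Y)$ and renames the boxes. So we may assume that bit $j$ is $0$ on $U'$.

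Let $\tau$ be the longest common prefix of the words of $U'$, and put $k=|\tau|+1$. Then $j<k\le N$. Choose a bit $\beta$ such that $W=\{u\in U':u_k=\beta\}$ contains at least half of $U'$. Then $|W|\ge|U|/4\ge4^{d-1}$.

The induction hypothesis, applied to $W$, gives boxes $A'$ and $B'$ with $d-1$ prefixes each. Define $A$ by adding the $d$th prefix $\tau1$ to $A'$, and $B$ by adding the $d$th prefix $\tau\beta$ to $B'$. These boxes have equal depth, and

$$|B\cap U|\ge|B'\cap W|\ge|W|/4^{d-1}\ge|U|/4^d.$$

**The points of $A$ are interior.** Let $y\in A$, so that $Q(y)\in\operatorname{int}\operatorname{conv}Q(W)$. Pick $u^+\in U\setminus U'$, and pick $u^-\in U'$ whose word begins with $\tau0$. By (1), there are $z^+,z^-\in\operatorname{conv}P(W)$ such that the two points

$$p^\pm=\lambda P(u^\pm)+(1-\lambda)z^\pm\in\operatorname{conv}P(U)$$

have the same first $d-1$ coordinates as $P(y)$.

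Define the *height* of a point to be its last coordinate minus $H(y)$. The word of $y$ begins with $\tau1$, so (2) gives:

- $P(u^+)$ has height greater than $\frac12\varepsilon^j$;
- $P(u^-)$ has height less than $-\frac12\varepsilon^k$;
- all points of $P(W)$, and hence $z^+$ and $z^-$, have heights in $(-2\varepsilon^k,\,2\varepsilon^{k+1})$.

Since $\lambda=4\varepsilon$, it follows that

$$\operatorname{height}(p^+)>2\varepsilon^{j+1}-2\varepsilon^k\ge0,\qquad \operatorname{height}(p^-)<-2\varepsilon^{k+1}+2\varepsilon^{k+1}=0.$$

So $P(y)$ lies strictly between $p^-$ and $p^+$.

Suppose $P(y)$ were not interior to $\operatorname{conv}P(U)$. Then some nonzero linear functional would attain its maximum over $\operatorname{conv}P(U)$ at $P(y)$. It would be constant on the segment $p^-p^+$, and hence independent of the last coordinate. We would obtain a nonzero functional on $\mathbb R^{d-1}$ that attains its maximum over $\operatorname{conv}Q(W)$ at the interior point $Q(y)$. This is impossible. ∎

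## 4. Proof of Lemma 2

**The labels.** Let $F$ be the field with $2^t$ elements, and identify its additive group with $\{0,1\}^t$ under addition modulo $2$. Since $2^t>d$, we can fix distinct nonzero $a_1,\dots,a_d\in F$. Take any integer $m\ge2d$, and put

$$N=tm,\qquad n=t(m-d),\qquad M=|F|^d=2^{dt}\ge64.$$

Let $V$ be the set of polynomials in $F[x]$ of degree less than $m$. For $f\in V$, expand

$$f=\sum_{k=0}^{m-1}f_{i,k}(x-a_i)^k,$$

and let $w_i(f)$ be the concatenation of the $t$-bit words $f_{i,0},\dots,f_{i,m-1}$. Each $w_i\colon V\to\{0,1\}^N$ is an additive bijection, so $V$ is a $d$-labelled set.

**Claim.** *Every box of depth $n$ in $V$ has exactly $M$ elements, and their residues modulo $x^{2d}$ are distinct. At most $M^6/8$ different sets of residues arise from these boxes.*

The point is that the last bound does not depend on $m$.

*Proof.* Let $B$ be such a box. Write the length of its $i$th prefix as $tk_i+r_i$ with $0\le r_i<t$. These lengths sum to $t(m-d)$, so

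$$L:=m-\sum_ik_i=d+\frac1t\sum_ir_i\qquad\text{satisfies}\qquad d\le L<2d.$$

The first $k_i+1$ coefficients of $f$ at $a_i$ encode $f$ modulo $(x-a_i)^{k_i+1}$. These $d$ moduli are pairwise coprime and have total degree $m-L+d\le m$. By the Chinese remainder theorem, for a uniformly random $f\in V$ all these coefficients are independent and uniform. Membership in $B$ prescribes $n$ of their bits. Hence $|B|=2^{N-n}=M$.

Fix $g\in B$. Put $D=\prod_i(x-a_i)^{k_i}$, and let $c_i$ be the coefficient of $(x-a_i)^{k_i}$ in the expansion of $D$ at $a_i$. A polynomial $f\in V$ lies in $B$ exactly when each $w_i(f-g)$ begins with $tk_i+r_i$ zeros. The first $tk_i$ zeros, for all $i$ together, say that $f-g=Ds$ for a polynomial $s$. The next coefficient of $Ds$ at $a_i$ is then $c_is(a_i)$. Thus

$$B=\{\,g+Ds:\ \deg s<L,\ \text{ and } c_is(a_i)\text{ begins with }r_i\text{ zeros for every }i\,\}.\tag{3}$$

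Since $D(0)\ne0$ and $L<2d$, different polynomials $s$ give different residues modulo $x^{2d}$.

By (3), the set of residues of $B$ is determined by:

- $g$ and $D$ modulo $x^{2d}$, with at most $M^2$ choices each;
- $(c_1,\dots,c_d)$, with at most $M$ choices;
- $(r_1,\dots,r_d)$, which also determines $L$, with at most $t^d\le2^{(t-1)d}\le M/8$ choices.

Multiplying these numbers proves the claim. □

**The random subset.** Keep each residue modulo $x^{2d}$ independently with probability $\rho=(6\ln M)/M$. This is less than $1$ because $M\ge64$. For a fixed set of $M$ residues, let $Z$ be the number kept. Then

$$\Pr(Z=0)=(1-\rho)^M\le M^{-6},\qquad \mathbb E\,2^Z=(1+\rho)^M\le M^6.$$

By Markov's inequality,

$$\Pr(Z\ge12dt)=\Pr(2^Z\ge M^{12})\le M^{-6}.$$

By the union bound, with probability at least $3/4$ we have $1\le Z<12dt$ for every one of the at most $M^6/8$ sets in the claim. Fix such an outcome. Let $Y$ consist of the polynomials in $V$ whose residue was kept, with the labels $w_1,\dots,w_d$.

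The elements of a box of depth $n$ in $V$ have distinct residues, so the number of them lying in $Y$ is the corresponding $Z$. Hence every box of depth $n$ in $Y$ is nonempty and has fewer than $12dt$ elements. Finally, $n=t(m-d)$ can be made arbitrarily large. ∎

## References

These are cited for history and credit only. The proof uses no result from them.

1. B. Bukh and T.-W. Chao, *Digital almost nets*, Electron. J. Combin. 29(4) (2022), P4.27.
2. B. Bukh and T.-W. Chao, *Empty axis-parallel boxes*, arXiv:2009.05820.
3. B. Bukh, T.-W. Chao and R. Holzman, *On convex holes in $d$-dimensional point sets*, Combin. Probab. Comput. 31 (2022); arXiv:2007.08972.
4. D. Conlon and J. Lim, *Fixing a hole*, arXiv:2108.07087.
5. H. Faure, *Discrépance de suites associées à un système de numération (en dimension $s$)*, Acta Arith. 41 (1982), 337–351.
6. T. Gerken, *Empty convex hexagons in planar point sets*, Discrete Comput. Geom. 39 (2008), 239–272.
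7. J. D. Horton, *Sets with no empty convex 7-gons*, Canad. Math. Bull. 26 (1983), 482–484.
8. C. M. Nicolás, *The empty hexagon theorem*, Discrete Comput. Geom. 38 (2007), 389–397.
9. H. Niederreiter, *Point sets and sequences with small discrepancy*, Monatsh. Math. 104 (1987), 273–337.
10. P. Valtr, *Sets in $\mathbb R^d$ with no large empty convex subsets*, Discrete Math. 108 (1992), 115–124.
11. N. Wengiel, *A phase diagram for inverse dispersion*, arXiv:2612.14836.
12. C. Xing and H. Niederreiter, *A construction of low-discrepancy sequences using global function fields*, Acta Arith. 73 (1995), 87–102.
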